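# ON THE CURVATURE HYPOTHESIS IN THE CONVERGENCE OF THE KÄHLER-RICCI FLOW

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a Fano manifold of dimension $n\ge2$, and consider the Kähler-Ricci flow $\dot\omega=\omega-\mathrm{Ric}(\omega)$ starting from any $\omega_0\in2\pi c_1(X)$. Write $g(t)$ for the metric and set $K(t)=1+\sup_X|Rm|_{g(t)}$. Phong and Sturm [PS] related the behavior of the flow to two stability conditions:

(A) The Mabuchi energy has a lower bound on $2\pi c_1(X)$.

(B) No complex structure in the $C^\infty$ closure of the diffeomorphism orbit of that of $X$ has a space of holomorphic vector fields of larger dimension than that of $X$.

Assuming that $K(t)$ is bounded, they proved that (A) implies
$$\lim_{t\to\infty}\|\mathrm{Ric}-g\|_{(s)}=0\tag{1.1}$$
for every $s$, and that (A) and (B) together imply exponential convergence to a Kähler-Einstein metric. Here $\|\cdot\|_{(s)}$ is the $L^2$ Sobolev norm of $g(t)$, of integer order $s$. Their diameter assumption is automatic by Perelman's estimates [ST].

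Székelyhidi [Sz] and Tosatti [To] later replaced the stability conditions by algebraic ones, keeping the curvature bound. Without that bound, (A) implies that the scalar curvature $R$ converges uniformly [PSSW], and the Ricci curvature is always bounded in $L^4$ [TZ]. By [CW, Ba1, CSW], the flow has a possibly singular limit, which under (A) is the K-polystable degeneration of $X$. The asymptotics have been studied when this limit is smooth [SuW, La]. These results do not say whether (1.1) needs the curvature hypothesis, or how far that hypothesis can be relaxed. We address both questions, using the following weakening of (B):

(B′) The requirement in (B) holds for those limiting complex structures which are Fano.

**Theorem 1.** *Assume that $X$ satisfies* (A).

1. *With no assumption on the curvature,* (1.1) *holds for $s\le2$. More precisely, for all $\delta>0$ and $t\ge1$,*
$$\|\nabla^k(\mathrm{Ric}-g)\|_{L^p}\le C_\delta\,t^{-1+\delta}$$
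*whenever $p\geq 1$ and $kp\le4$, and also for $k=0$, $p=\infty$.*

2. *The following are equivalent:*
   - (a) *$K(t)$ is bounded;*
   - (b) *$\liminf_{t\to\infty}K(t)\,(t/\log^3t)^{-1/n}=0$;*
   - (c) (1.1) *holds for every $s$;*
   - (d) *$\|\mathrm{Ric}\|_{(3n+3)}$ is bounded.*

3. *If* (B′) *and one of* (a)–(d) *hold, then the flow converges exponentially fast in $C^\infty$ to a Kähler-Einstein metric.*

Thus both conclusions of [PS] hold as soon as $K(t_i)\le t_i^{a}$ for some $a<1/n$ along a single sequence $t_i\to\infty$. Since (1.1) for $s=0$ implies (A) by [Li], we also obtain a converse: on any Fano manifold, (1.1) holds for all $s$ if and only if (A) holds and the curvature is bounded.

The curvature hypothesis cannot be removed altogether.

**Theorem 2.** *Let $X$ be the blow-up of the Fermat cubic in $\mathbf P^9$ along its intersection with a coordinate subspace of codimension two. Then $X$ is a Fano eightfold satisfying* (A) *and* (B′)*, and it has no Kähler-Einstein metric. For every initial metric, $K(t)\ge c\,(t/\log^3t)^{1/8}$ for large $t$, and $\|\mathrm{Ric}-g\|_{(27)}$ is unbounded.*

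Our proof treats the flow as a gradient flow of the Ding functional with an integrable error. This idea is used by Lam [La], following an observation in [CHT]. We combine it with a quantitative form of Li's theorem [Li] that a Kähler-Einstein degeneration bounds the Ding functional from below, and with an estimate for the heat equation on 1-forms. In the different setting of immortal Kähler-Ricci flows, Kong [Ko] has also found that estimates for the Ricci curvature stop at a finite order.

## 2. Part 1 of Theorem 1: estimates of low order

Constants may depend on $(X,\omega_0)$, and estimates are stated for large $t$. We write $dV$ for the probability measure proportional to $\omega(t)^n$, and $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$. Define $u$, $\alpha$ and $\phi$ by
$$\alpha=\omega-\mathrm{Ric}(\omega)=i\partial\bar\partial u,\qquad\int_Xe^{-u}dV=1,\qquad\dot\phi=u,\quad\phi(0)=0.$$
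Then $\omega=\omega_0+i\partial\bar\partial\phi$. The real Hessian of $u$ is the sum of a $J$-invariant part, which corresponds to $\alpha$, and a $J$-anti-invariant part $T$.

• We first list the general estimates that we need. The quantities $u$, $|\nabla u|$ and $\Delta u=n-R$ are bounded [ST], and there is a uniform Sobolev inequality [Ye, Z]
$$\|f\|_{L^{2n/(n-1)}}\le C(\|\nabla f\|_{L^2}+\|f\|_{L^2}).\tag{2.1}$$
In particular, balls of radius $r\le1$ have volume at least $cr^{2n}$. For each $t_0$, the metrics
$$\hat g(\sigma)=(1-2\sigma)\,g\big(t_0-\log(1-2\sigma)\big),\qquad-2\le\sigma\le0,\tag{2.2}$$
solve $\partial_\sigma\hat g=-2\mathrm{Ric}$. Their scalar curvature is bounded, and their Perelman entropy at bounded scales is bounded below, independently of $t_0$.

Let $r(x,t)$ be the largest $r\le1$ such that $|Rm|\le r^{-2}$ on $B_{g(t)}(x,r)$. Thus $r(x,t)\ge K(t)^{-1/2}$. The following results on flows with bounded scalar curvature apply.

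(i) The heat kernel of (2.2) between $(x,0)$ and $(y,-\tau)$, $0<\tau\le1$, lies between $c\tau^{-n}e^{-Cd_{-\tau}(x,y)^2/\tau}$ and $C\tau^{-n}$ [BZ, Theorem 1.4].

(ii) If $r\le r(x,t)$, then $|Rm|\le Cr^{-2}$ on $B_{g(t)}(x,cr)\times[t-c^2r^2,t]$ [BZ, Theorem 1.5].

(iii) $\int_Xr(x,t)^{-4+\delta}dV\le C_\delta$ for every $\delta>0$ [Ba1].

Both $S=\alpha$ and $S=T$ solve $\dot S=\frac12\Delta_LS+S$, where $\Delta_L$ is the Lichnerowicz Laplacian. By Shi's estimates and interior parabolic estimates, $r^k|\nabla^kS|(x,t)$ is at most $C_k$ times the mean of $|S|$ over the cylinder in (ii). Hence, for $r\le r(x,t)$ and $q=2$ or $\infty$,
$$r^k|\nabla^kS|(x,t)\le C_k\,r^{-2-2n/q}\int_{t-r^2}^t\|S\|_{L^q}\,dt'.\tag{2.3}$$

• Next, put $\mathcal H(t)=-\int_Xue^{-u}dV$. Then
$$\dot u=\Delta u+u+\mathcal H,\tag{2.4}$$
and $\mathcal H$ is nonincreasing [PSSW]. Since $\mathcal H=\int(1-(1+u)e^{-u})dV$ and $u$ is bounded, $\mathcal H$ is comparable to $\|u\|_{L^2}^2$.

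After time $t$, the function $|u|+\mathcal H(t)$ is a subsolution of $\dot f=\Delta f+f$. So (i) gives $\|u(t+1)\|_{L^\infty}\le C\mathcal H(t)^{1/2}$. By [PSSW, Lemma 1], a small bound on $\|u\|_{L^\infty}$ gives a proportional bound on $|\nabla u|+|\Delta u|$ two units of time later. Together with Perelman's bounds, this yields
$$\varepsilon(t):=\sup_X(|u|+|\nabla u|+|\Delta u|)\le C\,\mathcal H(t-3)^{1/2}.\tag{2.5}$$

• For a bounded $\omega_0$-psh function $\varphi$, let $MA(\varphi)$ and $\mu(\varphi)$ be the probability measures proportional to $(\omega_0+i\partial\bar\partial\varphi)^n$ and $e^{-\varphi-u(0)}\omega_0^n$. Let $E$ be a primitive of $MA$. The Ding functional is
$$D(\varphi)=-E(\varphi)-\log\int_Xe^{-\varphi-u(0)}\omega_0^n .$$
Its differential is $\mu-MA$. Along the flow this equals $(e^{-u}-1)dV$, so $\dot D\le-c\mathcal H$.

Condition (A) holds if and only if $X$ has a special test configuration whose central fiber carries a weak Kähler-Einstein metric [CDS, Ti, Li]. In Section 4 we prove the following.

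**Theorem 3.** *If $X$ has such a test configuration, then $\inf D>-\infty$, and there are smooth Kähler potentials $\chi_k$, $k\ge1$, with*
$$\|\chi_k\|_{L^\infty}\le Ck,\qquad D(\chi_k)\le\inf D+Ce^{-ck}.$$

It follows that $\mathcal H$, and hence $\varepsilon^2$, is integrable in time. Put $\mathcal E(t)=D(\phi(t))-\inf D$. Fix a large $t_1$, and take $\chi=\chi_k$ with $k=\lceil c^{-1}\log t_1\rceil$.

Let $d(t)$ be the Mabuchi distance from $\phi(t)$ to $\chi$, and let $v$ be the initial velocity of the weak geodesic from $\phi(t)$ to $\chi$. By [C], $d^2=\int v^2dV$ and $(d^2)'=-2\int uv\,dV$. Since $D$ is convex along the geodesic [Bn],
$$D(\chi)-D(\phi(t))\ge\int_Xv(e^{-u}-1)dV\ge-\int_Xuv\,dV-C\varepsilon^2d.$$
Therefore
$$(d^2)'+2\mathcal E\le C/t_1+C\varepsilon^2(1+d^2).$$
As $d(0)\le C\log t_1$, Gronwall's lemma gives $d(t_1)^2+\int_0^{t_1}\mathcal E\,dt\le C\log^2t_1$.

Both $\mathcal E$ and $\mathcal H$ are nonincreasing. Thus $\mathcal E(t)\le Ct^{-1}\log^2t$ and $t\mathcal H(2t)\le C\mathcal E(t)$. We conclude that
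$$\varepsilon(t)\le C\,\frac{\log t}{t},\qquad\mathrm{dist}(0,\phi(t))\le C\log t.\tag{2.6}$$

• We deduce a polynomial bound for the curvature. By [Da], $\mathrm{dist}(0,\phi)$ controls the $L^2$ norms of $\phi$ with respect to both $\omega_0^n$ and $\omega^n$. Moser iteration for $\Delta_{\omega_0}\phi\ge-n$ and for $\Delta(-\phi)\ge-n$, using (2.1), gives $\|\phi\|_{L^\infty}\le C\log t$.

The function $\log(\omega^n/\omega_0^n)$ vanishes somewhere and differs from $u-u(0)-\phi$ by a constant. So it is also $O(\log t)$. For $A$ large, the parabolic form of Yau's second order inequality reads
$$(\partial_t-\Delta)(\log\mathrm{tr}_{\omega_0}\omega-A\phi)\le C-\mathrm{tr}_\omega\omega_0 .$$
The maximum principle on $X\times[0,t]$ now gives $t^{-C}\omega_0\le\omega(t)\le t^C\omega_0$. The interior curvature estimate of [SW] is polynomial in the constant of such an equivalence. Applying it to (2.2), we obtain, for some $N$,
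$$K(t)\le Ct^N.\tag{2.7}$$

• The last ingredient, proved in Section 5, does not need (A).

**Theorem 4.** *On any Fano manifold, and for any $\delta>0$,*
$$\|\alpha(t)\|_{L^\infty}\le C_\delta\Big(\sup_{[t-2,t+1]}K\Big)^\delta\sup_{X\times[t-2,t+1]}|\nabla u|.$$

By (2.6) and (2.7), it follows that $\|\alpha\|_{L^\infty}\le C_\delta t^{-1+\delta}$ for every $\delta>0$. Then (2.3) gives $|\nabla^k\alpha|\le Ct^{-1+\delta}r(x,t)^{-k}$. If $kp\le4$, then by (iii) and (2.7),
$$\int_Xr^{-kp}dV\le K^{\delta/2}\int_Xr^{-4+\delta}dV\le C_\delta\,t^{N\delta/2}.$$
Since $\delta$ is arbitrary, part 1 is proved.

## 3. Parts 2 and 3 of Theorem 1: growth of the curvature

The implications (a)⇒(b) and (c)⇒(d) are trivial, and (a)⇒(c) is the theorem of [PS]. We show that each of (b) and (d) implies (a). The point is that, modulo diffeomorphisms, the metric moves with velocity $-T$, and $T$ satisfies a better decay estimate than $\alpha$.

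• The identity [PS, (3.2)] for $Y=\int|\nabla u|^2dV$ has the form
$$\dot Y=-c_0\|T\|_{L^2}^2+\int_X\alpha*\nabla u*\nabla u\,dV,\qquad c_0>0.$$
Integration by parts gives $\|\alpha\|_{L^2}\le C\|\Delta u\|_{L^2}$, so the last term is $O(\varepsilon^3)$. By (2.6), $\int_t^\infty\|T\|_{L^2}^2\le Ct^{-2}\log^3t$. Set
$$M(t)=\sup_{0<h\le1}\frac1h\int_{t-h}^t\|T\|_{L^2}\,dt'.$$
The Hardy-Littlewood maximal inequality gives $\int_t^\infty M^2\le Ct^{-2}\log^3t$. Hölder's inequality on dyadic intervals then shows that, for $2/3<\theta\le1$,
$$\int_t^\infty M^\theta\,dt'\le C_\theta\,t^{1-3\theta/2}(\log t)^{3\theta/2}.\tag{3.1}$$

• In real notation $\dot g=\frac12L_{\nabla u}g-T$. Pulling back by the flow of $-\frac12\nabla u$ removes the Lie derivative and does not change $K$. The variation formula for the curvature therefore shows that the locally Lipschitz function $K$ satisfies, almost everywhere,
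$$\dot K\le C\big(\|\nabla^2T\|_{L^\infty}+K\|T\|_{L^\infty}\big).$$
By (2.3) with $r=K(t)^{-1/2}$,
$$\dot K\le C\,K^{1+n/q}\,\frac1{r^2}\int_{t-r^2}^t\|T\|_{L^q}\,dt',\qquad q=2,\infty.\tag{3.2}$$

Taking $q=2$ gives $\frac d{dt}K^{-n/2}\ge-CM$. Suppose that $K$ is unbounded. We integrate from $t$ to times $t_i$ with $K(t_i)\to\infty$, and use (3.1) with $\theta=1$:
$$K(t)^{-n/2}\le C\int_t^\infty M\le Ct^{-1/2}\log^{3/2}t.$$
Thus $K(t)\ge c(t/\log^3t)^{1/n}$ for all large $t$. This proves (b)⇒(a).

• Assume now (d), and put $s=3n+3$. The $L^2$ interpolation inequalities for tensors hold with constants independent of the metric [H]. Since $\|\alpha\|_{L^2}\to0$, they give $\|\alpha\|_{(s-1)}\to0$.

We also have, for any tensor $S$ and any $k>n$,
$$\|S\|_{L^\infty}\le C\|S\|_{L^2}^{1-n/k}\|S\|_{(k)}^{n/k}.\tag{3.3}$$
Indeed, (2.1) and Kato's inequality give $\|S\|_{L^\infty}\le C\|S\|_{(k)}$. The same holds for $\lambda^2g$, $\lambda\ge1$, with its Riemannian measure. One then interpolates the intermediate derivatives and takes $\lambda^k=\|S\|_{(k)}/\|S\|_{L^2}$.

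• We claim that $\|T\|_{(s-2)}$ is bounded. Elliptic estimates for $\Delta u=n-R$ would involve the curvature, so we use the time variable instead. Since $u$ is bounded, (2.4) can be integrated from infinity:
$$u(t)=\int_t^\infty e^{t-t'}\big(R(t')-n-\mathcal H(t')\big)\,dt'.\tag{3.4}$$

For a fixed function $f$, let $N_t(f)=\|df\|_{(s-1)}$, computed with $g(t)$. Differentiating in $t$ produces terms $\nabla^i\alpha*\nabla^jf$ with $j\ge1$ and $i+j\le s$. If $i\le s-n-2$, we bound the first factor in $L^\infty$ by (3.3). Otherwise $j\le n+1$, and we bound the second factor in $L^\infty$. Hence
$$\Big|\frac d{dt}N_t(f)\Big|\le C\|\alpha\|_{(s-1)}N_t(f)\le\tfrac12N_t(f)$$
for large $t$. By (d), for $t'\ge t$,
$$N_t(R(t'))\le e^{(t'-t)/2}N_{t'}(R(t'))\le Ce^{(t'-t)/2}.$$
Inserting this in (3.4) gives $N_t(u(t))\le C$, which proves the claim.

• By (3.3) with $k=3n+1$, we now have $\|T\|_{L^\infty}\le C\|T\|_{L^2}^\theta$, where $\theta=\frac{2n+1}{3n+1}>\frac23$. Then (3.2) with $q=\infty$ and Jensen's inequality give $\frac d{dt}\log K\le CM^\theta$. This is integrable by (3.1), so (a) holds. Part 2 is proved.

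• For part 3, we may assume (a) and (c). The proof of exponential convergence in [PS, §§3–4] uses (B) only to bound from below the first positive eigenvalue of $\bar\partial^\dagger\bar\partial$ on vector fields. For that purpose (B) is applied to smooth limits, modulo diffeomorphisms, of sequences $(X,J,g(t_i))$ with $t_i\to\infty$. By (c), these limits satisfy $\mathrm{Ric}=g$. They are therefore Fano, and (B′) suffices. Q.E.D.

## 4. Almost minimizers of the Ding functional

We prove Theorem 3 by moving the Kähler-Einstein metric of the central fiber to nearby fibers, with an error that is a power of the parameter.

• Embed the test configuration as $\mathcal X\subset\mathbf P^N\times\mathbf C$, with $\mathcal O(1)=-\ell K_{\mathcal X/\mathbf C}$. For $\tau\ne0$ the fibers are $X_\tau=\lambda(\tau)X$, where $\lambda$ is a one-parameter subgroup. Let $\hat X_\tau$ be the affine cone over $X_\tau$ with its vertex removed. We regard a metric on $\mathcal O(1)$ as a function $\psi$ on $\hat X_\tau$ with $\psi(az)=\psi(z)+\log|a|$.

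Let $\psi_0$ be the Kähler-Einstein metric of $X_0$. It is psh. By [GKSS, Theorem 2], the Kähler-Einstein potential of a $\mathbf Q$-Gorenstein smoothable variety is Hölder continuous for the ambient distance. Let $\kappa\in(0,1]$ be a Hölder exponent for $\psi_0$.

Choose a linear map $\pi:\mathbf C^{N+1}\to\mathbf C^{n+1}$ whose kernel misses $\hat X_0$. For small $\tau$ it induces finite maps $X_\tau\to\mathbf P^n$ of a fixed degree $q$, and $|z|$ is comparable to $|\pi z|$ on $\hat X_\tau$. Let $x_1(y),\dots,x_q(y)$ be the points of $\hat X_0$ over $y$, with multiplicity. Choose a homogeneous polynomial $Q\not\equiv0$ such that $X_0\to\mathbf P^n$ is étale over $\{Q\neq0\}$. All pointwise estimates below are made at points $z$ for which $y=\pi z$ has norm one.

The $\ell$-th power of the fiberwise Jacobian of $\pi$ extends, by normality, to a section $j(z,\tau)$ of $\mathcal O(\ell(n+1)-1)$ on $\mathcal X$ near $X_0$. Put $m_\tau=|j|^{-2/\ell}\pi^*dV_{\mathbf P^n}$. This is the volume form determined by the smooth metric $\log|\pi z|$. The probability measure $\mu(\psi)$ is proportional to $e^{-2\psi/\ell}m_\tau$, and $MA(\psi_0)=\mu(\psi_0)$.

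By the Łojasiewicz inequality for continuous semialgebraic functions, there is $m\ge1$ such that, for $z\in\hat X_\tau$ and $i\ne l$,
$$\min_i|z-x_i|\le C|\tau|^{1/m},\qquad|x_i-x_l|\ge c|Q|^m,\qquad|j(x_i,0)|\ge c|Q|^m.\tag{4.1}$$

• Let $\tau\ne0$ be small, and set $\rho=|\tau|^{1/(2m)}$ and $\delta=\rho^{\kappa/2}$. On $\hat X_\tau\cap\{Q\ne0\}$ define
$$a_i(z)=\psi_0(x_i)+\delta\sum_{l\ne i}\log|z-x_l|,\qquad\psi'(z)=\max\{a_i(z):|z-x_i|<\rho|\pi z|\}.$$

We check that $\psi'$ is psh. Number the points so that $x_1$ is nearest to $z$. Then $|z-x_1|\le C\rho^2\le\rho/10$. If $\rho/2\le|z-x_i|\le2\rho$, then
$$a_i\le a_1+C\rho^\kappa-\delta\log5\le a_1 .$$
So indices near the cutoff do not affect the maximum. Locally, therefore, $\psi'$ is the maximum of a fixed set of psh functions. It is locally bounded above near $\{Q=0\}$, and so extends to a psh function on $\hat X_\tau$.

For a large fixed $C_0$, let
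$$\psi_\tau=\max\Big\{\frac{\psi'}{1+(q-1)\delta},\ \log|\pi z|-C_0\Big\}.$$
This is a psh metric on $\mathcal O(1)$, and $\psi_\tau-\log|\pi z|$ is bounded uniformly in $\tau$.

• Let $G=\{|Q|^m>\rho^{1/2}\}\subset\mathbf P^n$. Over $G$ the points $x_i$ are at least $c\rho^{1/2}$ apart. The fibers of $\pi$, counted with multiplicity, vary continuously with $\tau$. So by (4.1), each $x_i$ has exactly one point of the fiber of $\hat X_\tau$ within distance $C\rho^2$. This defines a biholomorphism $z\mapsto x(z)$ between the parts of $X_\tau$ and $X_0$ over $G$, commuting with $\pi$.

Over $G$ only one index occurs in $\psi'$, and (4.1) gives
$$|\psi_\tau(z)-\psi_0(x(z))|\le C\delta|\log\rho|,\qquad\Big|\frac{j(z,\tau)}{j(x(z),0)}-1\Big|\le C\rho,$$
$$i\partial\bar\partial\psi_\tau\ge(1-C\delta)\,x^*i\partial\bar\partial\psi_0.\tag{4.2}$$

• We next estimate the measure of the rest. Since $X_0$ is klt, $\int|Q|^{-2b}dm_0<\infty$ for small $b>0$. By inversion of adjunction, $(\mathcal X,X_0)$ is plt. So for small $b$, the pair $(\mathcal X,(1-\eta)X_0+b\{Q=0\})$ is klt near $X_0$ for every $\eta\in(0,1)$. This means that
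$$\int_{|\tau|<\tau_0}|\tau|^{-2+2\eta}\Big(\int_{X_\tau}|Q|^{-2b}dm_\tau\Big)\,i\,d\tau\wedge d\bar\tau<\infty .$$
For each large $k$ we can therefore choose $\tau_k$, with $e^{-k-1}\le|\tau_k|\le e^{-k}$, at which the inner integral is at most $C|\tau_k|^{-2\eta}$.

Fix $\eta<b/(4m^2)$, and take $\tau=\tau_k$. The sets lying over the complement of $G$ then have measure at most $Ce^{-ck}$, both for $m_0$ and for $m_\tau$. Combining this with (4.2), we see that over $G$ each of the probability measures $MA(\psi_\tau)$ and $\mu(\psi_\tau)$ dominates $(1-Ce^{-ck})\,x^*\mu(\psi_0)$. The latter has mass at least $1-Ce^{-ck}$. Hence, in total variation,
$$\|MA(\psi_{\tau_k})-\mu(\psi_{\tau_k})\|\le Ce^{-ck}.\tag{4.3}$$

• Pulling back by $\lambda(\tau_k)$, we get bounded $\omega_0$-psh functions
$$\varphi_k=\tfrac2\ell\log\big(|\lambda(\tau_k)z|/|z|\big)+O(1)$$
on $X$ which satisfy (4.3). In particular $\|\varphi_{k+1}-\varphi_k\|_{L^\infty}\le C$.

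Let $\varphi'$ be any bounded $\omega_0$-psh function, and let $\gamma_a$, $0\le a\le1$, be the weak geodesic from $\varphi_k$ to $\varphi'$. Then $|\gamma_a-\varphi_k|\le a\|\varphi'-\varphi_k\|_{L^\infty}$, and $D(\gamma_a)$ is convex in $a$ [Bn]. Concavity of $E$ along affine segments gives
$$D(\gamma_a)-D(\varphi_k)\ge\int_X(\gamma_a-\varphi_k)\big(\mu(\varphi_k)-MA(\varphi_k)\big)-O(a^2).$$
Dividing by $a$ and letting $a\to0$, we obtain
$$D(\varphi')\ge D(\varphi_k)-Ce^{-ck}\|\varphi'-\varphi_k\|_{L^\infty}.$$

With $\varphi'=\varphi_{k\pm1}$, this shows that $D(\varphi_k)$ converges exponentially fast. With $\varphi'$ arbitrary and $k\to\infty$, it shows that the limit is $\inf D$. Finally, $\varphi_k$ is a decreasing limit of smooth Kähler potentials [BK], and $D$ and the supremum are continuous along such sequences. This gives the $\chi_k$. Q.E.D.

## 5. The heat equation for 1-forms

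We now prove Theorem 4. The form $\alpha$ is, up to scaling, the differential of a solution of the Hodge heat equation. We show that, modulo exact forms, such a solution decays almost linearly with the scale near every point.

**Lemma.** *Let $(M,g)$ be a closed manifold of real dimension $2n$ satisfying* (2.1) *for its Riemannian measure. Let $\nu=e^{-f}d\mathrm{vol}$ be a smooth probability measure with $-C\le f\le C(1+d(x,\cdot)^2)$ for some point $x$, and with $\mathrm{Var}_\nu(h)\le2\int|\nabla h|^2d\nu$ for all $h$. Write $\|\cdot\|_p$ for the norm in $L^p(\nu)$, and put $S=\mathrm{Ric}+\nabla^2f-\frac12g$.*

*Let $\beta$ be a smooth 1-form with $\|\beta\|_{4n}\le1$, and let $\xi=\beta-d\psi$ be its component orthogonal to exact forms in $L^2(\nu)$. Then, for all $\delta>0$,*
$$\|\xi\|_2^2\le2\|\nabla\xi\|_2^2+\delta+C_\delta\|S\|_2\,(1+\|\nabla\beta\|_2),$$
*where $C_\delta$ depends only on $\delta$, $n$ and the constants in the hypotheses.*

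*Proof.* We have $\|\xi\|_2,\|d\psi\|_2\le1$, so we may assume $\|\nabla\xi\|_2\le1$. Normalize $\psi$ to have mean zero, so that $\|\psi\|_2^2\le2$. Since $\nu(B(x,1))\ge c$, the variance inequality for $d(x,\cdot)$ gives $\nu(M\setminus B(x,L))\le CL^{-2}$. For $L\ge1$, let $\zeta$ be a cutoff equal to $1$ on $B(x,L)$, supported in $B(x,2L)$, with $|\nabla\zeta|\le2/L$. Set $W=\zeta\xi$.

We have $\mathrm{div}(e^{-f}d\psi)=\mathrm{div}(e^{-f}\beta)$, and $|f|\le C_L$ on $B(x,3L)$. As $4n>2n$, Moser iteration gives $|\psi|\le C_L$ on $B(x,2L)$. Integrating by parts with the unweighted measure,
$$\int\zeta^4|d\psi|^4\le C_L\int\zeta^2|d\psi|^2\big(|\nabla^2\psi|+|d\psi|\big).$$
Since $\nabla^2\psi=\nabla\beta-\nabla\xi$, the Cauchy-Schwarz inequality yields $\|W\|_4^2\le C_L(1+\|\nabla\beta\|_2)$.

The weighted Bochner identity is
$$\int(\mathrm{Ric}+\nabla^2f)(W,W)\,d\nu=\int\big((\mathrm{div}_fW)^2-\nabla_iW_j\nabla_jW_i\big)d\nu,$$
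where $\mathrm{div}_fW=e^f\mathrm{div}(e^{-f}W)=\langle\xi,d\zeta\rangle$. It implies
$$\|W\|_2^2\le2\|\nabla\xi\|_2^2+C/L+2\|S\|_2\|W\|_4^2 .$$
On the other hand, since $\xi$ is orthogonal to exact forms,
$$\|\xi\|_2^2=\int\langle\xi,\beta\rangle d\nu=\|W\|_2^2-2\int\zeta\psi\langle\xi,d\zeta\rangle d\nu+\int(1-\zeta^2)\langle\xi,\beta\rangle d\nu .$$
The last two terms are at most $CL^{-1/2}$ by Hölder's inequality. Taking $L$ large proves the lemma. Q.E.D.

• Consider the flow (2.2). After adding a function of $\sigma$, the function $(1-2\sigma)u$ solves the heat equation. So $\gamma=(1-2\sigma)d^cu$ solves the Hodge heat equation, and $d\gamma$ is a fixed multiple of $(1-2\sigma)\alpha$. After dividing $\gamma$ by a constant multiple of $\sup|\nabla u|$, we may assume $|\gamma|\le1$. Any solution $\beta$ of the Hodge heat equation satisfies
$$(\partial_\sigma-\Delta_{\hat g})|\beta|^2=-2|\nabla\beta|^2,\tag{5.1}$$
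and $|\beta|$ is a subsolution of the heat equation.

Fix $x$. Let $\nu_\tau=(4\pi\tau)^{-n}e^{-f}d\mathrm{vol}$ be the conjugate heat kernel measure based at $(x,0)$, at time $-\tau$. We take norms in $L^p(\nu_\tau)$, and put $S=\mathrm{Ric}+\nabla^2f-\hat g/(2\tau)$. We use three facts:

- $\mathrm{Var}_{\nu_\tau}(h)\le2\tau\|\nabla h\|_2^2$ [HN].
- The heat flow is a contraction from $L^2(\nu_{\tau'})$ to $L^p(\nu_\tau)$ if $\tau'/\tau\ge p-1$ [Ba2, §12].
- $\int_0^1\tau\|S\|_2^2\,d\tau\le C$, by Perelman's entropy formula [P] and the lower bound on the entropy.

• Define
$$F(\tau)=\min_h\|\gamma(-\tau)-dh\|_2^2=\|\xi_\tau\|_2^2,$$
where $\xi_\tau$ is the minimizing form. This is a smooth function of $\tau>0$. If we evolve the minimizer $h$ by the heat equation, then $\gamma-dh$ solves the Hodge heat equation and is a competitor at later times. So (5.1) gives $F'(\tau)\ge2\|\nabla\xi_\tau\|_2^2$.

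Let $\tau_j=(4n)^{-j}$ and $A^2=F(\tau_j)$. Let $\beta$ be the solution starting from $\xi_{\tau_j}$ at time $-\tau_j$. It differs from $\gamma$ by an exact form, and
$$\int_0^{\tau_j}\|\nabla\beta\|_2^2\,d\tau\le A^2,\qquad\|\beta\|_{4n}\le A\quad\text{for }\tau\le\tau_{j+1}.\tag{5.2}$$
By (i), the lemma applies to the metric $\hat g(-\tau)/\tau$ and the measure $\nu_\tau$. For $\tau\le\tau_{j+1}$ it gives
$$F\le\tau F'+\delta A^2+C_\delta\,\tau\|S\|_2\big(A^2+A\sqrt\tau\,\|\nabla\beta\|_2\big).$$

Put $b_j=F(\tau_j)/\tau_j$ and $w_j=\int_{\tau_{j+2}}^{\tau_{j+1}}\tau\|S\|_2^2d\tau$. We divide by $\tau^2$ and integrate over $[\tau_{j+2},\tau_{j+1}]$. By (5.2) and the Cauchy-Schwarz inequality,
$$b_{j+2}\le b_{j+1}+(C\delta+C_\delta\sqrt{w_j})\,b_j\le b_{j+1}+(C'\delta+C'_\delta w_j)\,b_j .$$
Since $b_0,b_1$ and $\sum w_j$ are bounded, $b_j\le C_\delta e^{C'\delta j}$. After renaming $\delta$, this says that $b_j\le C_\delta\tau_j^{-\delta}$.

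• Given $t$, let $\bar K=\sup_{[t-2,t+1]}K$, and let $j\ge1$ be the first index with $\tau_j\le1/\bar K$. Choose $t_0=t+\log(1+\tau_j)$, so that $t$ corresponds to $\sigma=-\tau_j/2$.

Since $d\beta=d\gamma$, (5.2) and the lower bound in (i) show that the mean of $|d\gamma|^2$ over $B(x,\sqrt{\tau_j})\times[-\tau_j,-\tau_j/2]$ is at most $Cb_j$. The curvature on this cylinder is at most $C/\tau_j$. The interior estimate therefore gives
$$|d\gamma|^2(x,-\tau_j/2)\le Cb_j\le C_\delta\bar K^\delta .$$
As $x$ is arbitrary, Theorem 4 is proved. Q.E.D.

## 6. Proof of Theorem 2

Use coordinates $[z_0:\dots:z_7:y_0:y_1]$ on $\mathbf P^9$ and $[s_0:s_1]$ on $\mathbf P^1$, with hyperplane classes $H$ and $A$. Let $P=\{y_0s_1=y_1s_0\}\subset\mathbf P^9\times\mathbf P^1$ be the blow-up of $\mathbf P^9$ along $\{y=0\}$. Set
$$X_\tau=\{z_0^3+\dots+z_7^3+\tau^3(y_0^3+y_1^3)=0\}\subset P.$$
Then $X=X_1$, and $-K_X=6H+A$ is ample. The central fiber $X_0$ is a bundle over $\mathbf P^1$ whose fiber is the projective cone over the Fermat cubic sixfold $V$. It is singular and klt. So the $X_\tau$ form a special test configuration which is not a product.

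• We construct a Kähler-Einstein metric on $X_0$ by the ansatz of Calabi and Koiso-Sakane [KS]. Similar computations for blow-ups of quadrics appear in [De].

The manifold $V$ is Kähler-Einstein [AGP]. Choose a norm $\|z\|$ on its cone such that $\omega_V=i\partial\bar\partial\log\|z\|^2$ satisfies $\mathrm{Ric}(\omega_V)=5\omega_V$. Put $\omega_1=i\partial\bar\partial\log|s|^2$, so that $\mathrm{Ric}(\omega_1)=2\omega_1$. The set $U=\{z\ne0,\,y\ne0\}\subset X_0$ is a $\mathbf C^*$-bundle over $V\times\mathbf P^1$. On it, $x=\log(\|z\|^2/|y|^2)$ satisfies $i\partial\bar\partial x=\omega_V-\omega_1$.

Let
$$v(p)=p^6(7-p),\qquad G(p)=\tfrac1{18}\,p^7(6-p)(15-2p).$$
One checks that $G'=(5-p)v$. Let $p:\mathbf R\to(0,6)$ solve $p'=G(p)/v(p)$, and put $\Phi=-\log G(p)$. Then $\Phi'=p-5$ and $v(p)\Phi''=e^{-\Phi}$.

The weight
$$\Psi=5\log\|z\|^2+\log|y|^2+\log|s|^2+\Phi(x)$$
defines a metric on $6H+A$ over $U$, with curvature
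$$\Omega=p\,\omega_V+(7-p)\,\omega_1+\Phi''\,i\partial x\wedge\bar\partial x>0.$$
The form $\Omega^8$ is a constant multiple of $e^{-\Phi}\omega_V^6\wedge\omega_1\wedge i\partial x\wedge\bar\partial x$. Hence
$$\mathrm{Ric}(\Omega)=5\omega_V+2\omega_1+i\partial\bar\partial\Phi=\Omega .$$
Thus $\log(\Omega^8/e^{-\Psi})$ is an $S^1$-invariant pluriharmonic function on $U$. It is constant, because $[\omega_V-\omega_1]\ne0$ on $V\times\mathbf P^1$.

Since $G/v$ has simple zeros at $0$ and $6$, the function $p$ approaches these values exponentially. So $\Phi-\max(-5x,x)$ is bounded, that is,
$$\Psi=6\log(|z|^2+|y|^2)+\log|s|^2+O(1).$$
Therefore $\Psi$ extends to a bounded psh metric on $-K_{X_0}$. Its Monge-Ampère measure does not charge $X_0\setminus U$, so it is a weak Kähler-Einstein metric.

By [Li], $X$ satisfies (A). The Futaki invariant of $X_0$ vanishes, so $X$ is not K-polystable. By [Be], $X$ has no Kähler-Einstein metric.

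• To verify (B′), let $Z$ be a Fano manifold in the closure of the orbit of $X$. Then $X$ is an arbitrarily small deformation of $Z$. The nef cone is locally constant in smooth families of Fano manifolds [W], so $H$ and $A$ define nef line bundles on $Z$. They satisfy
$$-K_Z=6H+A,\qquad H^8=H^7A=3,\qquad A^2=0 .$$
Kodaira vanishing gives $h^0(A)=2$. By semicontinuity, $H-A$ has a nonzero section $w$.

By the base point free theorem, $A$ is pulled back from a curve. This curve is $\mathbf P^1$, and $A$ is the pull-back of $\mathcal O(1)$, with basis $s_0,s_1$. Likewise $H$ is the pull-back of an ample line bundle under a birational contraction $Z\to Y'$.

The divisor of $w$ is exceptional for this contraction, since $H^7(H-A)=0$. As $K_Z=-7H+\mathrm{div}(w)$, the variety $Y'$ is Gorenstein and canonical with $-K_{Y'}=7H$. It is thus a del Pezzo variety of degree $3$, and hence a cubic in $\mathbf P^9$ [F].

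Take $y_i=ws_i$ as two of the coordinates. Then $|H|$ and $|A|$ map $Z$ finitely and birationally onto the strict transform $Z'\subset P$ of $Y'$. If $Y'$ has multiplicity $e$ along $\{y=0\}$, then $H^7A\cdot Z'=3-e$. So $e=0$, and $Z'$ is the total transform of $Y'$.

The dualizing sheaf of $Z'$ is therefore $-6H-A$, which pulls back to $K_Z$. So the conductor of the normalization $Z\to Z'$ is trivial, and $Z=Z'$. Since its total transform is smooth, $Y'$ is smooth. Holomorphic vector fields on $Z$ descend to $Y'$, and a smooth cubic eightfold has none. This proves (B′).

• Since $X$ has no Kähler-Einstein metric, part 3 of Theorem 1 shows that (b) and (d) fail for every initial metric. These are the remaining assertions of Theorem 2. Q.E.D.

## 7. Remarks

• The conclusion (1.1) can fail under (A) in every dimension $n\ge3$. The family 2.26 of Fano threefolds contains a K-semistable member whose K-polystable degeneration is singular [ACC, §5.10]. The same is then true of its products with projective spaces. By [CSW, LWX], the limit of the flow on these manifolds is singular, so the curvature is unbounded. By Theorem 1, (1.1) fails for $s=3n+3$.

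• We have not proved that the numbers $2$, $1/n$ and $3n+3$ in Theorem 1 are optimal. For the orders in between, the argument of Section 2 gives $\|\mathrm{Ric}-g\|_{(s)}\le C_{s,\delta}\,t^{-1+\delta}K(t)^{(s-2)/2}$ for all $s\ge2$.

• Condition (B) also restricts limits which are not Fano, or not even Kähler. We do not know whether the manifold of Theorem 2 satisfies it. So we have not decided whether (A) and (B), as opposed to (A) and (B′), imply convergence with no curvature hypothesis.
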